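\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\orho}{\mathring{\rho}}

\begin{document}
\title{On-line vertex ranking of trees: a short proof and a tight bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the on-line ranking problem, the vertices of a graph arrive one by one and must be labeled at once with positive integers, so that the largest label on every path occurs there only once. McDonald proved that on the largest tree with maximum degree $k\geq 3$ and diameter $d$, the number of labels needed lies between constant multiples of $(k-1)^{\lfloor d/4\rfloor}$ and $(k-1)^{\lfloor d/3\rfloor}$. We give a short proof of this theorem, using a strategy that sorts the arriving vertices by the number of large components they join. A small adjustment of the strategy closes the gap: $9(k-1)^{\lfloor d/4\rfloor}$ labels always suffice.
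\end{abstract}
\maketitle

\section{Introduction}
A ranking is a proper coloring by integers in which equal colors must be kept apart by a larger one. This paper concerns the cost of ranking a tree that is revealed one vertex at a time.

\begin{definition}
A labeling $f$ of the vertices of a graph by positive integers is a \emph{ranking} if every path between distinct vertices $u$ and $v$ with $f(u)=f(v)$ has a vertex whose label exceeds $f(u)$. Equivalently, in every connected subgraph the largest label occurs exactly once.
\end{definition}

Optimal rankings of trees were studied by Iyer, Ratliff, and Vijayan \cite{IRV}. The least number of labels in a ranking of a graph is its ranking number, or tree-depth \cite{NO}.

\subsection{The on-line ranking game}
Two players, Presenter and Ranker, are given a class $\mathcal G$ of graphs. In each round Presenter reveals a new vertex and its edges to earlier vertices. The graph revealed so far must be isomorphic to an induced subgraph of a member of $\mathcal G$, but Presenter does not commit to an embedding. Ranker gives the new vertex a permanent label, and the labeling must remain a ranking. The \emph{on-line ranking number} $\orho(\mathcal G)$ is the least $n$ such that Ranker can always manage with the labels $1,\ldots,n$. We write $\orho(G)$ for $\orho(\{G\})$.

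Schiermeyer, Tuza, and Voigt \cite{STV} characterized the graphs that can be ranked on-line with three labels. Paths and cycles are treated in \cite{BH}, and complete multipartite graphs in \cite{SS}. The work closest to ours is McDonald's paper on trees \cite{M}.

\subsection{Our results}
Let $T_{k,d}$ be the largest tree with maximum degree at most $k$ and diameter $d$. It contains a copy of every tree with maximum degree at most $k$ and diameter at most $d$. In Section \ref{sec:bounds} we give a self-contained proof of the main theorem of \cite{M}.

\begin{theorem}[McDonald]\label{main}
For some absolute constants $c,c'>0$ and all $k\geq 3$ and $d\geq 0$,
\[c(k-1)^{\lfloor d/4\rfloor}\leq\orho(T_{k,d})\leq c'(k-1)^{\lfloor d/3\rfloor}.\]
\end{theorem}

The lower bound is the easy half, and our proof of it is McDonald's argument, specialized to the case needed. The simplification is in the upper bound. The strategy in \cite{M} uses eccentricities and subgraph tests to estimate where a new vertex lies in $T_{k,d}$, and then labels greedily within one of three segments of labels. Its analysis takes seven lemmas and four propositions. Our strategy does not try to locate the vertex. It looks at the sizes of the components being joined and assigns an explicit label, and three short lemmas justify it.

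We borrow two ideas from \cite{M}. The first, from Section 2.2 there, is to use three ranges of labels, with the lowest serving small components and the next serving the vertices around them. The second, from the strategy for trees with few internal vertices in Section 3.1 there, is to let labels decrease as a component grows outward, saving new largest labels for merges. What we add is that only a merge of two \emph{large} components needs a new largest label. Such merges are rare, and between them the forest grows away from fixed roots.

This gives more than Theorem \ref{main} asks for, namely $\orho(T_{k,d})\leq(d+6)(k-1)^{\lfloor d/4\rfloor}$. In Section \ref{sec:more}, which is not needed for Theorem \ref{main}, we change one rule and determine $\orho(T_{k,d})$ up to an absolute constant factor. We know of no earlier improvement of the exponent $\lfloor d/3\rfloor$.

\begin{theorem}\label{tight}
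For all $k\geq 3$ and $d\geq 0$,
\[(k-1)^{\lfloor d/4\rfloor}\leq\orho(T_{k,d})\leq 9(k-1)^{\lfloor d/4\rfloor}.\]
\end{theorem}

That section also recovers the explicit constant $c'=6$ of \cite{M} and the bound of \cite{M} for trees with few internal vertices.

\section{Strategies for the two players on $T_{k,d}$}\label{sec:bounds}
Fix $k\geq 3$ and $d\geq 0$, and set
\[b=k-1,\qquad m=\lfloor d/4\rfloor,\qquad a=b^m,\qquad s=1+b+\cdots+b^{m-1},\]
with $s=0$ if $m=0$. Then $(b-1)s+1=a$, so $s<a$. We write $|T|$ for the number of vertices of $T$, and $T^*_{b,r}$ for the complete rooted $b$-ary tree whose leaves are at distance $r$ from the root. Thus $|T^*_{b,m-1}|=s$ when $m\geq1$, and $T_{k,2r+1}$ is obtained by joining the roots of two copies of $T^*_{b,r}$. In a rooted tree, the \emph{depth} of a vertex is its distance from the root, and a vertex is not its own ancestor.

\subsection{Presenter's strategy}
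The following argument is that of \cite[Section 2.1]{M}.

\begin{proposition}\label{lower}
$\orho(T_{k,d})\geq a$.
\end{proposition}
\begin{proof}
We may assume $m\geq 1$. Presenter reveals $a+1$ disjoint copies of $T^*_{b,m-1}$ and then names them $F_0,\ldots,F_a$ so that the largest label $\ell_0$ on $F_0$ is as small as possible. For $1\leq i\leq a$, Presenter next reveals a vertex $u_i$ adjacent to the root of $F_i$ and to a vertex of depth $m-1$ in $F_0$, using each of these $b^{m-1}$ vertices $b$ times. The result is a subtree of $T^*_{b,2m}$, and hence of $T_{k,d}$, so the play is legal.

Let $\ell_i$ be the largest label on $V(F_i)\cup\{u_i\}$, and let $H_i$ be the tree formed by $F_0$, $u_i$, and $F_i$. We have $\ell_i\geq\ell_0$, and the largest label on $H_i$ occurs once, so $\ell_i>\ell_0$. For $i\neq j$ the largest label on $H_i\cup H_j$ occurs once, so $\ell_i\neq\ell_j$. Thus $\ell_1,\ldots,\ell_a$ are distinct.
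\end{proof}

\subsection{Ranker's strategy}
Ranker assigns each vertex a permanent type when it arrives.

\begin{definition}
Write $T(v)$ for the component of $v$ at the moment $v$ is revealed, and call a tree \emph{large} if it has more than $s$ vertices. The vertex $v$ is \emph{low} if $T(v)$ is not large, \emph{high} if $T(v)-v$ has at least two large components, and \emph{middle} otherwise.

Delete the high vertices from the current forest. A remaining component that contains a middle vertex is a \emph{cluster}, and we root it at its earliest middle vertex. A \emph{patch} is a component of the forest induced by the low vertices. A middle vertex \emph{hangs from} a patch if its parent in its cluster belongs to that patch.
\end{definition}

The first lemma shows that Ranker can rely on this structure, and the second shows how to use it.

\begin{lemma}\label{stable}
Clusters never merge, and a patch inside a cluster never grows. Hence the ancestors of a middle vertex, its depth, and the patch it hangs from (if any) do not change after it arrives.
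\end{lemma}
\begin{proof}
Let $v$ be a new vertex. A component of $T(v)-v$ that contains a middle vertex $u$ contains $T(u)$, so it is large. Therefore $v$ is not low if it has a neighbor in a cluster. Since distinct neighbors of $v$ lie in distinct components of $T(v)-v$, it is high if it has neighbors in two clusters. This proves the first statement. In particular every cluster keeps its root, and the second statement follows.
\end{proof}

\begin{lemma}\label{valid}
Suppose that each low vertex $v$ has label $|T(v)|$, that the middle vertices have labels greater than $s$, and that the high vertices have distinct labels greater than all low and middle labels. Suppose also that
\begin{enumerate}
\item each middle vertex has a smaller label than each of its middle ancestors, and
\item vertices hanging from the same patch have distinct labels.
\end{enumerate}
Then the labeling is a ranking.
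\end{lemma}
\begin{proof}
Let $P$ be a path whose ends $u\neq v$ have the same label. They are both low or both middle.

Suppose they are low. We may assume that all of $P$ is low, since any other vertex has a larger label. If $w$ is the last vertex of $P$ to arrive, then $T(w)$ properly contains $T(x)$ for every other vertex $x$ of $P$. Thus $f(w)$ exceeds every other label on $P$, and so $f(w)>f(u)=f(v)$.

Suppose they are middle. We may assume that $P$ has no high vertex, so $P$ lies in a cluster. By (1), neither end is an ancestor of the other, so the parents of both ends are internal vertices of $P$. By (2), no patch contains both parents, so some internal vertex $w$ of $P$ is middle. Like every internal vertex of $P$, it is an ancestor of $u$ or of $v$, and (1) gives $f(w)>f(u)=f(v)$.
\end{proof}

Two counts determine how many labels are required.

\begin{lemma}\label{count}
At most $a$ vertices hang from any one patch, and at most $2(s+a)$ vertices are high.
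\end{lemma}
\begin{proof}
Let $C$ be a patch in a cluster. If $w$ is its last vertex to arrive, then $C\subseteq T(w)$, so $|C|\leq s$. Every vertex of $C$ has a parent, and hence at most $b$ children. Exactly $|C|-1$ of all these children lie in $C$, which leaves at most $(b-1)|C|+1\leq a$ to hang from $C$.

For the second count, embed the current forest in $T_{k,4m+3}$, viewed as two copies of $T^*_{b,2m+1}$ with adjacent roots. If $v$ is high, then at least one large component of $T(v)-v$ lies in the subtree rooted at a child of $v$ in its copy. That subtree has more than $s$ vertices, so its height is at least $m$. Hence $v$ is within distance $m$ of the root of its copy, and each copy has $s+a$ such vertices.
\end{proof}

Split the positive integers into consecutive segments $X,Y_d,Y_{d-1},\ldots,Y_0,Z$, listed in increasing order, where $|X|=s$ and $|Y_t|=a$ for each $t$.

\begin{algorithm}\label{basic}
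Label the new vertex $v$ according to its type.
\end{algorithm}
\begin{center}
\begin{tabular}{|c|p{11.5cm}|}\hline
\textbf{Type} & \textbf{Label}\\ \hline
low & $|T(v)|$.\\ \hline
middle & The $i$th label of $Y_t$, where $t$ is the depth of $v$ in its cluster and $v$ is the $i$th vertex to hang from its patch. If $v$ hangs from no patch, take $i=1$.\\ \hline
high & The least label of $Z$ not yet used.\\ \hline
\end{tabular}
\end{center}

\begin{proposition}\label{upper}
Algorithm \ref{basic} maintains a ranking and uses no label greater than $(d+6)a$.
\end{proposition}
\begin{proof}
The label of a middle vertex exists, since $t\leq d$ and, by Lemma \ref{count}, $i\leq a$. By Lemma \ref{stable}, the values $t$ and $i$ remain correct for the rest of the game. Condition (1) of Lemma \ref{valid} holds because ancestors have smaller $t$, and condition (2) holds because vertices hanging from one patch have different $i$. So the labeling is always a ranking. By Lemma \ref{count}, no label exceeds $s+(d+1)a+2(s+a)<(d+6)a$.
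\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $j=\lfloor d/12\rfloor$, we have $d+6\leq 12j+17\leq 17b^j$ and $m+j\leq\lfloor d/3\rfloor$. Propositions \ref{lower} and \ref{upper} now give $b^{\lfloor d/4\rfloor}\leq\orho(T_{k,d})\leq 17b^{\lfloor d/3\rfloor}$.
\end{proof}

\section{Further bounds from the same strategy}\label{sec:more}
We first spend the middle labels more carefully to prove Theorem \ref{tight}. We then apply Algorithm \ref{basic} to trees of unbounded degree.

\subsection{The order of $\orho(T_{k,d})$}
Algorithm \ref{basic} pays $a$ labels for each step away from the root. We can pay less because few vertices can hang near the \emph{top} of a patch, meaning its vertex of least depth.

When a patch $C$ first becomes part of a cluster, Ranker gives each vertex of $C$ imaginary children, called \emph{slots}, so that its slots and its children in $C$ together number $b$. There are $(b-1)|C|+1\leq a$ slots, and Ranker numbers them $1,2,\ldots$ in nondecreasing order of depth. Each vertex that comes to hang from $C$ occupies a free slot at its parent. One is available, because the parent has at most $b$ children.

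The slots are the leaves of a $b$-ary tree rooted at the top of $C$. At most $b^t$ of them are within distance $t$ of the top: in the infinite $b$-ary tree, their paths from the root extend to distinct paths of length $t$. Hence a slot at distance $t$ from the top has number at most $\min\{b^t,a\}$.

\begin{algorithm}\label{refined}
Let $L=\lfloor ad/(m+1)\rfloor+1$. Give a low vertex $v$ the label $|T(v)|$, and give a high vertex the least unused label greater than $s+L$. Give the root of a cluster the label $s+L$. For any other middle vertex $v$, let $u$ be its nearest middle ancestor and set $f(v)=f(u)-x$, where $x=1$ if $u$ is the parent of $v$, and otherwise $x$ is the number of the slot that $v$ occupies.
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{tight}]
The lower bound is Proposition \ref{lower}. For the upper bound, let $u$, $v$, and $x$ be as in Algorithm \ref{refined}, and let $t+1$ be the distance from $u$ to $v$. If $t\geq1$, then $u$ is the parent of the top of the patch from which $v$ hangs, so the slot of $v$ is at distance $t$ from that top. For every $t\geq 0$ we therefore have
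\[x\leq\min\{b^t,b^m\}\leq (t+1)\,\frac{a}{m+1}.\]
The last inequality is clear for $t\geq m$, and for $t<m$ it holds because $b^t/(t+1)$ is nondecreasing over the integers $t\geq 0$. Summing along the path from the root, which has at most $d$ edges, shows that every middle label is at least $s+L-ad/(m+1)>s$.

Condition (1) of Lemma \ref{valid} holds since $x\geq 1$. Condition (2) holds since vertices hanging from one patch have the same $u$ and different slots. Thus the labeling is always a ranking. Finally, $d<4(m+1)$ gives $L\leq 4a$, so by Lemma \ref{count} no label exceeds $s+4a+2(s+a)<9a$.
\end{proof}

The explicit form of the upper bound in \cite[Theorem 2.7]{M} also follows.

\begin{corollary}
$\orho(T_{k,d})\leq 6(k-1)^{\lfloor d/3\rfloor}$.
\end{corollary}
\begin{proof}
If $\lfloor d/3\rfloor>m$, apply Theorem \ref{tight}. Otherwise $d\leq 3m+2$, so $L\leq 3a$. For $m=0$, Algorithm \ref{refined} then uses no label above $5$. For $m\geq 1$ we have $d\leq 4m+1$. Using $T_{k,4m+1}$ in the proof of Lemma \ref{count} puts each high vertex within distance $m-1$ of the root of its copy, so at most $2s$ vertices are high. Hence no label exceeds $s+3a+2s<6a$.
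\end{proof}

\subsection{Few internal vertices}
Let $\mathcal T^{p,q}$ be the class of trees of diameter at most $q$ in which at most $p$ vertices have degree greater than $1$. The bound of \cite[Theorem 1.5]{M} is the case of our strategy in which no vertex is low.

\begin{corollary}
$\orho(\mathcal T^{p,q})\leq p+q+1$.
\end{corollary}
\begin{proof}
Run Algorithm \ref{basic} with $s=0$, $a=1$, and $d=q$. There are no patches, so every middle vertex has $i=1$. Lemmas \ref{stable} and \ref{valid} hold for all forests and all $s\geq0$, so the labeling is a ranking. A high vertex has at least two neighbors, so at most $p$ labels are used beyond the $q+1$ labels of $Y_q,\ldots,Y_0$.
\end{proof}

\end{document}
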